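\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbT}{\mathbb{T}}

\begin{document}

\title[A Short Proof of Absence of Splash-like Singularities]
{A Short Proof of Absence of \\ Splash-like Singularities for g-SQG Patches}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Jeon and Zlato\v s showed that for $\alpha\le\frac14$, boundaries of generalized
surface quasi-geostrophic patches cannot touch in finite time while they stay
bounded in $C^{1,\frac{2\alpha}{1-2\alpha}}$, no matter how many boundary segments
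are involved. We give a short proof of this theorem, including the exponential bound
on the rate of approach and the half-plane case. Its geometric part is a single
penalized minimization, and its analytic part is a single one-dimensional integral.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

We consider the \emph{generalized surface quasi-geostrophic (g-SQG) equation}
\begin{equation}\label{eq}
 \partial_t\omega+u\cdot\nabla\omega=0
\end{equation}
on $\bbR^2$, with parameter $\alpha\in(0,\frac12)$ and velocity
\begin{equation}\label{BS}
 u(x,t)\coloneqq c_\alpha\int_{\bbR^2}\frac{(x-y)^\perp}{|x-y|^{2+2\alpha}}\,
 \omega(y,t)\,dy .
\end{equation}
Here $v^\perp\coloneqq(-v_2,v_1)$ and $c_\alpha>0$ is a constant, so $u$ is a
multiple of $\nabla^\perp(-\Delta)^{-1+\alpha}\omega$. The endpoints $\alpha=0$ and
$\alpha=\frac12$ correspond to the 2D Euler equation and the SQG equation \cite{CMT}.

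A \emph{patch solution} is piecewise constant, with jumps across finitely many
disjoint simple closed curves that move with the fluid. Euler patches stay regular
forever by a theorem of Chemin \cite{Che}. For $\alpha\in(0,\frac12)$, Gancedo
\cite{Gan} constructed $H^3$ patches locally in time. Kiselev, Yao, and Zlato\v s
\cite{KYZ} proved local well-posedness in this class, with the solution persisting
until either its boundary loses regularity or two parts of the boundary meet. On the
half-plane, singularities do form when $\alpha$ is small \cite{KRYZ,GanPat}.

One then asks whether parts of the boundary can meet while it stays regular. Gancedo
and Strain \cite{GanStr} (for $\alpha=\frac12$) and Kiselev and Luo \cite{KisLuo}
ruled out collisions of exactly two segments. Jeon and Zlato\v s \cite{JZ} ruled out
collisions of any number of segments when $\alpha\le\frac14$, and the purpose of this
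note is to give a simpler proof of their theorem.

As in \cite{JZ}, we show that the two closest points on different boundary segments
approach each other with speed at most a multiple of their distance. The reason,
also taken from \cite{JZ}, is that nearby segments are almost parallel. In that paper
the angle between two segments is bounded by trapping them in rectangles and forcing
them to cross. The boundary near the two points is then written as a stack of graphs,
the graphs are counted and ordered, and the area integral \eqref{BS} is symmetrized
and split into several regions for each graph. The closest later work is \cite{JZ2},
which treats $H^2$ patches with $\alpha\le\frac16$, allows certain touches at the
initial time, and shows that separated boundaries stay separated (see \cite{JZ3} for
level sets of continuous solutions). It writes $u$ as a contour integral and extends
the angle bound to curves that meet tangentially, again by a crossing argument.

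Our main simplification is a different proof of the angle bound. We minimize the
distance between two boundary points plus a penalty for moving them away from given
positions, as in Ekeland's variational principle \cite{Eke}. At the minimum, both
tangents are almost orthogonal to the chord, hence almost parallel to each other.
This takes a few lines and applies to every pair of boundary points, with no local
coordinates, smallness conditions, or crossing argument. We insert the bound into the
contour integral (a combination for which, in view of \cite{JZ2}, we claim no novelty)
and cut the parameter domain into equal arcs. These arcs do not depend on the solution
and all obey the same estimate, so the segments taking part in a collision never have
to be identified. Finally, a minimum principle in space-time replaces differentiation
of the minimal distance, and it treats self-touches and touches of different patches
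together.

We use the notion of solution from \cite{KYZ,JZ}. Let $\bbT\coloneqq\bbR/2\pi\bbZ$,
and let $d_H$ be the Hausdorff distance.

\begin{definition}\label{D1}
Suppose that the boundary of a bounded open set $\Omega\subseteq\bbR^2$ is a simple
closed $C^1$ curve. A \emph{constant-speed parametrization} of $\partial\Omega$ is a
$C^1$ map $z\colon\bbT\to\partial\Omega$ that goes around it once, counterclockwise,
with $|z'|$ constant. It is unique up to a shift of its argument, and the
$C^{1,\gamma}$ and $H^k$ norms of $\Omega$ are defined to be those of $z$.
\end{definition}

\begin{definition}\label{D2}
For $t\in[0,T)$, let $\Omega_1(t),\dots,\Omega_N(t)$ be sets as in
Definition~\ref{D1}, with boundaries that are pairwise disjoint and each
$d_H$-continuous in $t$. Write $\partial\Omega(t)$ for the union of these boundaries
and $\|\Omega(t)\|_Y$ for the sum of the $Y$ norms of the sets. Given
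$\theta_1,\dots,\theta_N\in\bbR\setminus\{0\}$, we call
$\omega(\cdot,t)=\sum_{n=1}^N\theta_n\chi_{\Omega_n(t)}$ a \emph{patch solution} to
\eqref{eq}--\eqref{BS} on $[0,T)$ if for each $t\in(0,T)$,
\begin{equation}\label{move}
 d_H\big(\partial\Omega(t+h),\,\{x+hu(x,t)\,|\,x\in\partial\Omega(t)\}\big)=o(|h|)
 \qquad\text{as }h\to0 .
\end{equation}
It is a \emph{$Y$ patch solution} if $\|\Omega(t)\|_Y$ is also bounded on compact
subsets of $[0,T)$.
\end{definition}

It will be convenient to view all the boundaries as one curve, parametrized by
\[
 P\coloneqq\{1,\dots,N\}\times\bbT
 \qquad\text{with the metric}\qquad
 \rho\big((n,\xi),(j,\eta)\big)\coloneqq|n-j|+|\xi-\eta|,
\]
where $|\xi-\eta|$ is measured in $\bbT$. For each $t$, pick constant-speed
parametrizations $z_n(\cdot,t)$ of $\partial\Omega_n(t)$, and put
$z(a,t)\coloneqq z_n(\xi,t)$ for $a=(n,\xi)\in P$. The \emph{arc-chord ratio} is
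\[
 A(t)\coloneqq\sup_{a,b\in P,\ a\ne b}\ \frac{\rho(a,b)}{|z(a,t)-z(b,t)|},
\]
and a \emph{splash-like singularity} at time $T<\infty$ means that
$\sup_{t\in[0,T)}A(t)=\infty$. In this notation, \cite[Theorem~1.5]{KYZ} states that
pairwise disjoint simple closed $H^3$ curves give rise to a unique $H^3$ patch
solution, and if its maximal time of existence $T$ is finite, then
\begin{equation}\label{alt}
 \sup_{t\in[0,T)}\|\Omega(t)\|_{H^3}=\infty
 \qquad\text{or}\qquad \sup_{t\in[0,T)}A(t)=\infty .
\end{equation}

The following is \cite[Theorem~1.3]{JZ}, together with the rate from the first remark
after it.

\begin{theorem}\label{T1}
Let $\alpha\in(0,\frac14]$ and $\gamma\coloneqq\frac{2\alpha}{1-2\alpha}$. If a patch
solution to \eqref{eq}--\eqref{BS} on $[0,T)$ has
$\sup_{t\in[0,T)}\|\Omega(t)\|_{C^{1,\gamma}}<\infty$, then
\begin{equation}\label{exp}
 A(t)\le CA(0)e^{Ct}<\infty\qquad\text{for all }t\in[0,T),
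\end{equation}
where $C$ depends only on this supremum, $\alpha$, $N$, the $\theta_n$, and the areas
$|\Omega_n(0)|$. Hence there is no splash-like singularity at time $T$ if $T<\infty$.
In particular, an $H^3$ patch solution with a finite maximal time of existence $T$
has $\sup_{t\in[0,T)}\|\Omega(t)\|_{H^3}=\infty$.
\end{theorem}

{\it Remarks.}
1. The only result on patches that we quote in proving \eqref{exp} is conservation of
area: $C^1$ patch solutions on the plane or half-plane satisfy
$|\Omega_n(t)|=|\Omega_n(0)|$ for all $n$ and $t$
\cite[Remark~3 after Definition~1.2]{KYZ}. The last claim of the theorem also uses
\eqref{alt}. Both facts are used in the same way in \cite{JZ}.
\smallskip

2. The restriction $\alpha\le\frac14$ just says that $\gamma\le1$. Otherwise we only
need the relations
\begin{equation}\label{gamma}
 (1-2\alpha)\gamma=2\alpha\qquad\text{and}\qquad\gamma>2\alpha .
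\end{equation}

The same proof yields \cite[Theorem~1.4]{JZ}, whose setting we recall in
Section~\ref{S3}.

\begin{theorem}\label{T2}
Under the hypotheses of Theorem~\ref{T1}, the bound \eqref{exp} also holds for patch
solutions on the half-plane. Hence a finite maximal time of existence forces the
$H^3$ norm to be unbounded for the solutions in \cite[Theorem~1.4]{KYZ} (where
$\alpha<\frac1{24}$), and the $H^2$ norm to be unbounded for those in
\cite[Theorem~1.1]{GanPat} (where $\alpha<\frac16$).
\end{theorem}

\section{Proof of Theorem \ref{T1}}\label{S2}

\subsection{Reduction to a Velocity Estimate}\label{S2.1}

We write $z'$ for $\partial_\xi z$ and $v\wedge w$ for $v_1w_2-v_2w_1$, and omit $t$
when it is fixed. Conservation of area and the isoperimetric inequality give
$|z_n'|^2\ge|\Omega_n(0)|/\pi$. Hence there is $M\ge1$, independent of $t$, such that
\begin{equation}\label{M}
 M^{-1}\le|z'(a)|\le M\qquad\text{and}\qquad|z'(a)-z'(b)|\le M\rho(a,b)^\gamma
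\end{equation}
for all $a,b\in P$ (note that $\rho(a,b)\ge1$ if $a,b$ lie on different circles). Let
$\delta\coloneqq(2M^2)^{-1/\gamma}<1$. Integrating $z'$ from $a$ to $b$ yields
\begin{equation}\label{short}
 |z(a)-z(b)|\ge\big(|z'(a)|-M\delta^\gamma\big)\rho(a,b)\ge\frac{\rho(a,b)}{2M}
 \qquad\text{when }\rho(a,b)\le\delta .
\end{equation}
Since $z$ is injective and $P$ is compact, this also shows that $A(0)<\infty$.

The kernel in \eqref{BS} is $\frac1{2\alpha}\nabla_y^\perp|x-y|^{-2\alpha}$, so
Green's theorem gives
\begin{equation}\label{contour}
 u(x)=\frac{c_\alpha}{2\alpha}\sum_{n=1}^N\theta_n
 \int_\bbT\frac{z_n'(\xi)}{|x-z_n(\xi)|^{2\alpha}}\,d\xi
\end{equation}
for every $x\in\bbR^2$. (Apply it to $(|x-y|^2+\varepsilon)^{-\alpha}$ and let
$\varepsilon\to0$, using $2\alpha<1$ and dominated convergence.) The next two
subsections prove the following fixed-time estimate.

\begin{proposition}\label{P}
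Let $z\in C^1(P;\bbR^2)$ satisfy \eqref{M} and
\begin{equation}\label{tangent}
 z'(a)\wedge z'(b)=0\qquad\text{whenever }z(a)=z(b),
\end{equation}
and define $u$ by \eqref{contour}. If $p=z(a)$ and $q=z(b)$ are distinct and
$\nu\coloneqq\frac{p-q}{|p-q|}$ is orthogonal to both $z'(a)$ and $z'(b)$, then
\[
 |(u(p)-u(q))\cdot\nu|\le K|p-q|,
\]
with $K$ depending only on $\alpha$, $M$, $N$, and the $\theta_n$.
\end{proposition}

Our $z$ is injective, so \eqref{tangent} holds trivially; the added generality is for
Section~\ref{S3}.

The parametrizations at different times were chosen independently. We therefore work
with the distance $\rho_t(z(a,t),z(b,t))\coloneqq\rho(a,b)$ on $\partial\Omega(t)$,
which does not depend on this choice.

\begin{lemma}\label{Lcont}
The function $\rho_t(x,y)$ is continuous on
$\{(x,y,t)\,|\,t\in[0,T),\ x,y\in\partial\Omega(t)\}$.
\end{lemma}

\begin{proof}
Let $(z(a_k,t_k),z(b_k,t_k),t_k)\to(x,y,t)$ in this set. By the Arzel\`a--Ascoli
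theorem, any subsequence has a further one along which $a_k\to a$, $b_k\to b$, and
$z(\cdot,t_k)\to w$ in $C^1$. Each $w_n$ has constant nonzero speed and image
$\partial\Omega_n(t)$, so $w_n(\xi)=z_n(\xi_0+j\xi,t)$ for some $\xi_0$ and some
integer $j\neq0$. This $j$ is the winding number of $w_n$ about a point of
$\Omega_n(t)$. For large $k$ it equals that of the counterclockwise simple curve
$z_n(\cdot,t_k)$, which is $0$ or $1$. So $j=1$ for each $n$, and then
$\rho_t(x,y)=\rho_t(w(a),w(b))=\rho(a,b)=\lim\rho(a_k,b_k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Fix $T'\in(0,T)$, and let $(p,q,\tau)$ minimize
\[
 F(x,y,t)\coloneqq e^{(K+1)t}|x-y|
\]
over the set
\[
 S\coloneqq\{(x,y,t)\,|\,t\in[0,T'],\ x,y\in\partial\Omega(t),\
 \rho_t(x,y)\ge\delta\},
\]
which is compact by $d_H$-continuity of $\partial\Omega(t)$ and Lemma~\ref{Lcont}.
Note that $p\ne q$. We claim that $\tau=0$ or $\rho_\tau(p,q)=\delta$.

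Assume not. Then $p$ and $q$ can slide along $\partial\Omega(\tau)$ without leaving
$S$, so $\nu\coloneqq\frac{p-q}{|p-q|}$ is normal to $\partial\Omega(\tau)$ at both
points. By \eqref{move}, for small $h>0$ there are $p_h,q_h\in\partial\Omega(\tau-h)$
with
\[
 p_h=p-hu(p,\tau)+o(h)\qquad\text{and}\qquad q_h=q-hu(q,\tau)+o(h).
\]
Lemma~\ref{Lcont} shows that $(p_h,q_h,\tau-h)\in S$ for small $h$, and
Proposition~\ref{P} gives
\[
 |p_h-q_h|=|p-q|-h\,(u(p,\tau)-u(q,\tau))\cdot\nu+o(h)\le(1+Kh+o(h))\,|p-q| .
\]
Thus $F(p_h,q_h,\tau-h)\le(1-h+o(h))F(p,q,\tau)$, contradicting minimality.

If $\tau=0$, then $\min_SF\ge\delta/A(0)$, and if $\rho_\tau(p,q)=\delta$, then
$\min_SF\ge\delta/(2M)$ by \eqref{short}. Since $\rho\le N+\pi$, pairs with
$\rho\le\delta$ are covered by \eqref{short}, and $T'$ was arbitrary, we obtain
\[
 A(t)\le\frac{N+\pi}{\delta}\,\max\{A(0),2M\}\,e^{(K+1)t}
 \qquad\text{for all }t\in[0,T).
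\]
This is \eqref{exp} because $A(0)\ge M^{-1}$ by \eqref{M}. The last claim of the
theorem follows from \eqref{alt} and the embedding
$H^3(\bbT)\subseteq C^{1,\gamma}(\bbT)$.
\end{proof}

\subsection{A Geometric Lemma}\label{S2.2}

Here is the angle bound of \cite{JZ,JZ2}, with the proof announced in the
introduction.

\begin{lemma}\label{Langle}
If $z$ satisfies \eqref{M} and \eqref{tangent}, then for all $a,b\in P$ we have
\[
 |z'(a)\wedge z'(b)|\le4M^2\,|z(a)-z(b)|^{2\alpha}.
\]
\end{lemma}

\begin{proof}
By \eqref{tangent} we may assume that $d\coloneqq|z(a)-z(b)|>0$. Put
$\lambda\coloneqq d^{2\alpha}$, and let $(a_*,b_*)$ minimize
\[
 |z(\tilde a)-z(\tilde b)|+\lambda\rho(a,\tilde a)+\lambda\rho(b,\tilde b)
\]
over $(\tilde a,\tilde b)\in P\times P$. Comparison with $(a,b)$ gives
$\rho(a,a_*)+\rho(b,b_*)\le d^{1-2\alpha}$, so \eqref{M} and \eqref{gamma} yield
\begin{equation}\label{near}
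 |z'(a)-z'(a_*)|\le M\lambda\qquad\text{and}\qquad|z'(b)-z'(b_*)|\le M\lambda .
\end{equation}
Suppose that $z(a_*)\ne z(b_*)$, and let $e$ be the unit vector along
$z(a_*)-z(b_*)$. The first term of the minimized function is then differentiable at
$(a_*,b_*)$ and the other two are $\lambda$-Lipschitz, so
\[
 |e\cdot z'(a_*)|\le\lambda\qquad\text{and}\qquad|e\cdot z'(b_*)|\le\lambda .
\]
Computing in the basis $e,e^\perp$ gives $|z'(a_*)\wedge z'(b_*)|\le2M\lambda$. By
\eqref{tangent}, this also holds when $z(a_*)=z(b_*)$. Now \eqref{near} shows that
$|z'(a)\wedge z'(b)|\le2M\lambda+2M^2\lambda\le4M^2\lambda$.
\end{proof}

\subsection{Estimating the Velocity}\label{S2.3}

\begin{proof}[Proof of Proposition~\ref{P}]
For $y\notin\{p,q\}$, the mean value theorem for $r\mapsto r^{-2\alpha}$ gives
\[
 \left|\frac1{|p-y|^{2\alpha}}-\frac1{|q-y|^{2\alpha}}\right|
 \le2\alpha\,|p-q|\left(\frac1{|p-y|^{1+2\alpha}}+\frac1{|q-y|^{1+2\alpha}}\right).
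\]
Cut $P$ into $N\lceil2\pi/\delta\rceil$ equal closed arcs, each of length at most
$\delta$. By \eqref{contour} and the symmetry between $p$ and $q$, it suffices to bound
\[
 J\coloneqq\int_I\frac{|z'(\sigma)\cdot\nu|}{|p-z(\sigma)|^{1+2\alpha}}\,d\sigma
\]
in terms of $\alpha$ and $M$, for each such arc $I$.

Let $d\ge0$ be the minimum of $|p-z(\cdot)|$ on $I$, attained at $\sigma_0$. For
$\sigma\in I$, write $s\coloneqq\rho(\sigma,\sigma_0)$. From \eqref{short} we have
$s\le2M|z(\sigma)-z(\sigma_0)|\le4M|p-z(\sigma)|$, and therefore
\[
 d+s\le5M\,|p-z(\sigma)| .
\]
Since $p=z(a)$ and $\nu=\pm z'(a)^\perp/|z'(a)|$, Lemma~\ref{Langle} and \eqref{M} give
\[
 |z'(\sigma)\cdot\nu|\le\frac{|z'(a)\wedge z'(\sigma_0)|}{|z'(a)|}+Ms^\gamma
 \le4M^3\,(d^{2\alpha}+s^\gamma).
\]
Each value of $s$ corresponds to at most two $\sigma\in I$, so
\[
 J\le8M^3(5M)^{1+2\alpha}\int_0^1\frac{d^{2\alpha}+s^\gamma}{(d+s)^{1+2\alpha}}\,ds
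 \le8M^3(5M)^{1+2\alpha}\left(\frac1{2\alpha}+\frac1{\gamma-2\alpha}\right)
\]
for every $d\ge0$, where we used $\gamma>2\alpha$.
\end{proof}

This completes the proof of Theorem~\ref{T1}.

\section{Proof of Theorem \ref{T2}}\label{S3}

On the half-plane $D\coloneqq\bbR\times(0,\infty)$, one requires
$\Omega_n(t)\subseteq D$ in Definition~\ref{D2} and obtains $u$ by applying \eqref{BS}
to the extension of $\omega$ that is odd in $x_2$. The patch boundaries are allowed to
touch $\partial D$.

With $\bar x\coloneqq(x_1,-x_2)$, let
\[
 z_{N+n}(\xi,t)\coloneqq\overline{z_n(-\xi,t)}
 \qquad\text{and}\qquad\theta_{N+n}\coloneqq-\theta_n\qquad(n=1,\dots,N).
\]
Then $u$ is given by \eqref{contour} with $2N$ in place of $N$, and the $2N$ curves
satisfy \eqref{M} for some time-independent $M$. Two of them can only meet on
$\partial D$. Both have horizontal tangents at such a point because each lies in a
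closed half-plane bounded by $\partial D$. So \eqref{tangent} holds, and
Proposition~\ref{P} applies to the doubled family. With the resulting $K$, the argument
in Subsection~\ref{S2.1} for the original $N$ curves proves \eqref{exp}.

The remaining claims follow, as in \cite{JZ}, from the local theory on $D$: the
alternative \eqref{alt} holds for the solutions in \cite[Theorem~1.4]{KYZ}, and it
holds with $H^2$ in place of $H^3$ for those in \cite[Theorem~1.1]{GanPat}. In both
cases $\alpha<\frac16$, so $\gamma<\frac12$ and
$H^3(\bbT)\subseteq H^2(\bbT)\subseteq C^{1,\gamma}(\bbT)$. If the relevant Sobolev
norm stayed bounded up to a finite maximal time, then so would $A(t)$ by \eqref{exp},
contradicting the alternative. \qed

\end{document}
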